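\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\title{The Ricci flow under a critical integral bound\\ on the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ricci flow on a complete noncompact manifold of dimension $n\geq 3$ which satisfies a Sobolev inequality and whose scalar curvature has negative part $R_-\in L^{n/2}$. Without any smallness assumption, we prove that the flow is noncollapsed, with a constant that depends only on these two scale-invariant bounds and not on time. Consequently a singularity must form in finite time if the manifold has more than one end, or if its fundamental group is not carried by its end. If no singularity forms, then $R_-$ tends to zero in $L^{n/2}$ and the Yamabe constant becomes positive.
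\end{abstract}

\section{Introduction}

This article concerns the noncollapsing and long-time behavior of the Ricci flow
\begin{align}
\begin{cases}
\frac{\partial g}{\partial t}=-2\operatorname{Ric},
\\
g(0)=g_0,
\end{cases}
\end{align}
introduced by Hamilton \cite{Ham82}. Here $(M^n,g_0)$, $n\geq 3$, is connected and complete with bounded curvature. By \emph{the Ricci flow} we mean the unique solution with bounded curvature on compact time intervals \cite{Shi,CZ}, on its maximal interval $[0,T_0)$. We write $R$ for the scalar curvature and $R_\pm=\max\{\pm R,0\}$.

Taking limits of Ricci flows, at a singular time or at infinity, relies on the no local collapsing theorem of Perelman \cite{Per}. Its constant depends on a Sobolev constant of $g_0$, on the initial value of $\sup R_-$, and on the elapsed time. Ye and Zhang strengthened the theorem to a Sobolev inequality, which is uniform in time if the operator $-4\Delta+R$ is initially positive \cite{Ye,Zh07}. Local versions are due to Wang \cite{Wang}, and were recently extended by Huang--Peng to complete flows with scalar curvature bounded below \cite{HP}.

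For estimates independent of time, the natural measure of $R_-$ is its scale-invariant $L^{n/2}$ norm. If this norm is small compared with the inverse of the Sobolev constant, then $R_-$ can be absorbed and Perelman's entropy is bounded at all scales. The work of Li on asymptotically flat manifolds with $R\geq 0$ \cite{Li} lies in this regime, as do the works on small curvature concentration by E.~Chen, Chan--Chen--Lee, and Chau--Martens \cite{EC,CCL,CM24,CM26}. For a large norm, $-4\Delta+R$ may have negative spectrum. The entropy of $g_0$ then tends to $-\infty$ at large scales, and Perelman's constant degenerates exponentially in time. To our knowledge it has remained open whether the flow can really collapse in this case, even when $g_0$ is a large compactly supported perturbation of a Ricci-flat ALE metric. For the Yamabe flow such a degeneration does occur: Chen--Wang showed that on an asymptotically flat manifold with nonpositive Yamabe constant, the Sobolev constant blows up as $t\rightarrow\infty$ \cite[Theorem 1.2]{CW}.

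We settle this question by removing the smallness assumption altogether. Our starting point is the key observation of \cite{CW}: at the exponent $n/2$, the reaction term in the evolution of $R$ cancels against the change of the volume form, so that the critical integral is monotone and its dissipation is integrable in time. For the Ricci flow the same cancellation applies to $R_-$. Chen--Wang combine the monotonicity with a uniform Sobolev inequality which they know in advance. We use it in the opposite direction, to prove the Sobolev inequality.

\subsection{Main results}

Let $2^*=\frac{2n}{n-2}$. Our hypotheses are collected in the following scale-invariant condition.

\begin{Def}\label{admdef}
Let $\Lambda\geq 1$. A complete manifold $(M^n,g)$ of bounded curvature is $\Lambda$-admissible if there is a bounded Borel function $U\geq R_-$, called its potential, such that $\|U\|_{L^{n/2}}\leq\Lambda$ and
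\begin{align}\label{adm}
\|v\|_{L^{2^*}}^2\leq\Lambda\int 4|\nabla v|^2+(R+U)v^2\ dV\quad\text{for all }v\in C_0^\infty(M).
\end{align}
It is admissible if this holds for some $\Lambda$.
\end{Def}

If $R_-\in L^{n/2}$ and $\|v\|_{L^{2^*}}^2\leq C_g\|\nabla v\|_{L^2}^2$ on $C_0^\infty(M)$, we may take $U=R_-$ and $\Lambda=\max\{1,C_g,\|R_-\|_{L^{n/2}}\}$. The same is true with $C_g$ replaced by $2/Y(M,[g])$ when the Yamabe constant $Y(M,[g])$ is positive. On a closed manifold, $U=R_-+\Vol(M)^{-2/n}$ corresponds to the usual normalized Sobolev inequality. Finally, a partition of unity only adds a compactly supported term to $U$. Hence admissibility survives any change of the metric or the topology on a compact set.

Our first result says that the Ricci flow preserves this condition with uniform constants.

\begin{Thm}\label{main}
Let $(M^n,g_0)$ be $\Lambda$-admissible. There exist $\Lambda',\kappa>0$, depending only on $n$ and $\Lambda$, with the following property. Let $t\in(0,T_0)$, and if $M$ is closed assume that $\Vol(M,g(t))\geq\Lambda' t^{n/2}$. Then $(M,g(t))$ is $\Lambda'$-admissible, with a potential $U_t\leq\Lambda'/t$. In particular, if $r\leq\sqrt t$ and $R\leq r^{-2}$ on $B_{g(t)}(x,r)$, then
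\begin{align}\notag
\Vol_{g(t)}B_{g(t)}(x,r)\geq\kappa r^n.
\end{align}
\end{Thm}

No pointwise bound on $g_0$ enters the constants. On a closed manifold some restriction on $t$ is necessary, as a flat torus shows. On a noncompact manifold there is none.

The estimates behind Theorem \ref{main} give topological obstructions to long-time existence in every dimension, together with a bound on the singular time.

\begin{Thm}\label{sing}
Let $(M^n,g_0)$ be $\Lambda$-admissible. Let $\Omega\subset M$ be a closed, connected, noncompact domain with nonempty smooth compact boundary, and suppose that for some $\ell>0$,
\begin{align}\notag
\Vol_{g_0}\{x\in\Omega:d_{g_0}(x,\partial\Omega)\leq\ell\}\leq\Lambda\ell^n.
\end{align}
If $M\setminus\Omega$ is unbounded, or if $\pi_1(\Omega)\rightarrow\pi_1(M)$ is not surjective, then the Ricci flow becomes singular at a time $T_0\leq C(n,\Lambda)\ell^2$.
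\end{Thm}

The volume hypothesis always holds with $\ell=1$ after increasing $\Lambda$. Thus a noncompact admissible manifold with $T_0=\infty$ has one end, and this end carries its fundamental group. This is a parabolic counterpart of the Witten--Yau theorem for Poincar\'e--Einstein manifolds \cite{WY}, and of the results of Munteanu--Wang on the ends of Ricci solitons \cite{MW11,MW12}. Necks were previously shown to force singularities by means of minimal spheres when $n=3$ \cite{Ham95}, and under symmetry assumptions in higher dimensions; see for instance \cite{AK,DG}. The exponent is sharp: Appendix \ref{example} shows that Theorem \ref{sing} fails if $L^{n/2}$ is replaced by $L^p$ for any $p>\frac n2$, or even by weak $L^{n/2}$.

Next we consider flows which exist for all time. For an open set $\Omega$, let $\nu(\Omega,g)$ be the infimum of Perelman's entropy over all scales and all test functions supported in $\Omega$; see Section \ref{entropysec}. Define the entropy at infinity by
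\begin{align}\notag
\nu_\infty(g_0):=\sup_{Z\subset M\text{ compact}}\nu(M\setminus Z,g_0).
\end{align}
Although $\nu(M,g_0)$ may equal $-\infty$, the flow eventually recovers this value.

\begin{Thm}\label{immortal}
Let $(M^n,g_0)$ be noncompact and $\Lambda$-admissible, with $T_0=\infty$.
\begin{enumerate}[(1)]
\item As $t\rightarrow\infty$ we have $t\|R_-\|_{L^\infty}\rightarrow0$ and $\|R_-\|_{L^{n/2}}\rightarrow 0$. If initially $R_-\in L^p$ for some $p\in[1,\frac n2)$, then $\|R_-\|_{L^\infty}\leq Ct^{-\frac{n}{2p}}$.
\item We have $\liminf_{t\rightarrow\infty}\nu(M,g(t))\geq\nu_\infty(g_0)>-\infty$. Moreover there is $D=D(n,\Lambda)$ such that for all large $t$,
\begin{align}\label{finalsob}
\|v\|_{L^{2^*}}^2\leq D\int4|\nabla v|^2+Rv^2\ dV_t\quad\text{for all }v\in C_0^\infty(M).
\end{align}
In particular $Y(M,[g(t)])\geq 1/D$ for all large $t$.
\end{enumerate}
\end{Thm}

The following special case includes all ALE manifolds, of any order and with no sign condition on the scalar curvature.

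\begin{Cor}\label{cones}
Let $g_{\mc C}=dr^2+r^2g_\Sigma$ be a cone of nonnegative scalar curvature over a closed manifold $\Sigma^{n-1}$. Suppose that outside a compact set $M$ is identified with $(1,\infty)\times\Sigma$, and that $|\nabla^k(g_0-g_{\mc C})|=O(r^{-\gamma-k})$ for $k\leq2$ and some $\gamma>0$. Then the Ricci flow is noncollapsed uniformly in time, in the sense of Theorem \ref{main}. If $T_0=\infty$, then $\Sigma$ is connected, $\pi_1(\Sigma)\rightarrow\pi_1(M)$ is surjective, $Y(M,[g(t)])>0$ for large $t$, and $R\geq-Ct^{-1-\alpha}$ whenever $0<\alpha<\frac12\min\{\gamma,n-2\}$.
\end{Cor}

\subsection{The main technical estimates}

Let $K(x,t;y,s)$ be the heat kernel along the flow, and let $I(t)=\int R_-^{n/2}\ dV_t$. We will see that $I$ is nonincreasing. For $\eta\in(0,\frac12]$ put
\begin{align}\notag
\delta(T)=I(\eta^2T)-I(T)+\int_{\{T^{-1}<U\leq(\eta^2T)^{-1}\}}U^{\frac n2}\ dV_0.
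\end{align}
This quantity is small at most scales, because for every $t<T_0$,
\begin{align}\label{pigeon}
\sum_{j=0}^\infty\delta(\eta^{2j}t)\leq2\Lambda^{\frac n2}.
\end{align}
Our central estimate is that at such a scale the flow is noncollapsed everywhere and has almost nonnegative scalar curvature.

\begin{Prop}\label{good}
Let $(M^n,g_0)$ be $\Lambda$-admissible. There exist $\eta,\beta_0,C>0$, depending only on $n$ and $\Lambda$, such that if $T\in(0,T_0)$, $0<\beta\leq\beta_0$, $\delta(T)\leq\beta$, and $\Vol(M,g(T))\geq\beta^{-1}T^{n/2}$, then for all $x,y\in M$,
\begin{align}\notag
K(x,T;y,T/2)\leq CT^{-\frac n2}\quad\text{and}\quad R(x,T)\geq-C\beta^{\frac{2}{3n}}T^{-1}.
\end{align}
\end{Prop}

The proof has three steps. First, by cutting off repeatedly at geometrically spaced times, we confine the effect of the large values of $U$ at time $s$ to a region of volume $O(s^{n/2})$. A heat kernel based at time $T$ is then bounded, provided that its mass in this region at time $s=\eta^2T$ is less than $\eta^2$. Second, when the dissipation of $I$ is small, a bounded heat kernel sees almost no negative scalar curvature. It therefore cannot concentrate, and its mass in the region is actually $O(\eta^n)$. Third, since $n>2$ there is a gap between these two bounds, and the connectedness of $M$ carries the estimate to every point.

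Proposition \ref{good} improves the universal bound $R\geq-\frac{n}{2t}$ on average.

\begin{Prop}\label{almost}
Let $(M^n,g_0)$ be noncompact and $\Lambda$-admissible. For each $\epsilon>0$ there exists $C=C(n,\Lambda,\epsilon)$ such that for $0<s<t<T_0$,
\begin{align}\notag
\int_s^t\|R_-\|_{L^\infty}\ dt'\leq\epsilon\log\frac ts+C.
\end{align}
If moreover $t\geq Cs$, then $K(x,t;y,s)\leq Ct^{-\frac n2}(t/s)^\epsilon$ for all $x,y\in M$.
\end{Prop}

With this bound we can pass to exponents below $n/2$, as in \cite{CW}, and obtain decay faster than the scale-invariant rate. This leads to Theorems \ref{sing} and \ref{immortal}.

\subsection{Organization of the article}

Section \ref{prelim} recalls the facts we need on heat kernels and entropy. In Section \ref{scalar} we prove the monotonicity of $I$ and draw two consequences from it. Section \ref{bounds} contains the cutoff argument and the proofs of Proposition \ref{good} and Theorem \ref{main}. In Section \ref{longtime} we prove Proposition \ref{almost}, and then Theorems \ref{sing} and \ref{immortal} and Corollary \ref{cones}.

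\section{Preliminaries}\label{prelim}

Several of the results quoted below were first proved on closed manifolds. They also hold for complete flows with bounded curvature on compact time intervals, where Gaussian bounds justify the integrations by parts; see \cite{CTY,Zh12,MZ} and \cite[Appendix A]{Bam21}.

\subsection{The heat kernel}

Write $\Box=\partial_t-\Delta$. Along the flow,
\begin{align}\label{evol}
\Box R=2|\operatorname{Ric}|^2\geq\frac2nR^2,\qquad\frac{\partial}{\partial t}dV_t=-R\ dV_t,\qquad R\geq-\frac{n}{2t}.
\end{align}
For $s<t$ set
\begin{align}\notag
P_{s,t}b=\int K(\cdot,t;y,s)b(y)\ dV_s(y),\qquad P^*_{s,t}u=\int K(x,t;\cdot,s)u(x)\ dV_t(x).
\end{align}
These solve the heat equation forward in time and the conjugate heat equation $-\partial_su=\Delta u-Ru$ backward in time, respectively. The measure $K(x,t;\cdot,s)\,dV_s$ has mass one. For fixed $s$ and $t$, its mass outside $B(x,r)$ tends to zero as $r\rightarrow\infty$, uniformly in $x$. With $\rho(s,t)=\int_s^t\|R_-\|_{L^\infty}\,dt'$, the maximum principle and duality give
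\begin{align}\label{growth}
\|P^*_{s,t}u\|_{L^\infty}\leq e^{\rho(s,t)}\|u\|_{L^\infty},\qquad\|P_{s,t}b\|_{L^1}\leq e^{\rho(s,t)}\|b\|_{L^1},
\end{align}
and $e^{\rho(s,t)}\leq(t/s)^{n/2}$ by \eqref{evol}. The maximum principle and Jensen's inequality also give
\begin{align}\label{subsol}
R_-^p(\cdot,t)\leq P_{s,t}\big(R_-^p(\cdot,s)\big)\quad\text{for }p\geq1.
\end{align}

We use the gradient estimate of Zhang \cite{Zh06} and the Poincar\'e inequality of Hein--Naber \cite{HN}.

\begin{Prop}
If $0\leq b\leq H$ and $\xi=P_{s,t}b$ is not identically zero, then
\begin{align}\label{gradient}
|\nabla\xi|^2\leq\frac{\xi^2}{t-s}\log\frac H\xi.
\end{align}
If $b\in W^{1,2}_{loc}$ is bounded, then
\begin{align}\label{poincare}
P_{s,t}(b^2)-(P_{s,t}b)^2\leq2(t-s)P_{s,t}\big(|\nabla b|_{g(s)}^2\big).
\end{align}
\end{Prop}

\subsection{The entropy}\label{entropysec}

Let $\mc G$ be the class of nonnegative $v\in W^{1,2}(M)$ which are bounded by some Gaussian $Ce^{-cd(o,\cdot)^2}$. For $\tau>0$, and with no normalization of $v$, put
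\begin{align}\notag
\mc W(g,v,\tau)=\int\tau\left(4|\nabla v|^2+Rv^2\right)-v^2\log v^2-\left(n+\frac n2\log4\pi\tau\right)v^2\ dV_g.
\end{align}
Then $\nu(\Omega,g)\leq0$ is the infimum of $\mc W(g,v,\tau)$ over $\tau>0$ and $v\in C_0^\infty(\Omega)$ with $\|v\|_{L^2}=1$. For such $v$ we have $\mc W(g,\sqrt a\,v,\tau)=a\mc W(g,v,\tau)-a\log a$. Hence a nonpositive lower bound for functions of unit norm also holds when $\|v\|_{L^2}\leq1$.

\begin{Prop}[\cite{Per}]\label{monotone}
Let $0\leq s<t$, $v\in\mc G$, and $\tilde v=(P^*_{s,t}v^2)^{1/2}$. Then $\tilde v\in\mc G$, $\int\tilde v^2\,dV_s=\int v^2\,dV_t$, and
\begin{align}\notag
\mc W(g(t),v,\tau)\geq\mc W(g(s),\tilde v,\tau+t-s).
\end{align}
\end{Prop}

The passage from smooth data to $\mc G$, and to $s=0$, is by approximation and the lower semicontinuity of the Dirichlet integral.

\begin{Prop}[{\cite[Theorem 7.1]{Bam20}}]\label{bamler}
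Let $u=K(x,T;\cdot,T/2)$, and let
\begin{align}\notag
\mc N(x,T)=-\int u\log u\ dV_{T/2}-\frac n2\log2\pi T-\frac n2
\end{align}
be its Nash entropy. Then $\mc W(g(T/2),\sqrt u,T/2)\leq\mc N(x,T)\leq0$, and there is a dimensional constant $C_n\geq1$ such that
\begin{align}\notag
u\leq C_ne^{-\mc N(x,T)}T^{-\frac n2}.
\end{align}
\end{Prop}

The first assertion holds because $\mc N$ is a time average of the monotone quantity $\mc W$; see \cite{HN}. The constant in the second is dimensional because $R\geq-n/T$ on $[T/2,T]$.

If $g_0$ is $\Lambda$-admissible and $\|v\|_{L^2}=1$, Jensen's inequality gives $\int v^2\log v^2\leq\frac n2\log\|v\|_{L^{2^*}}^2$. We combine this with \eqref{adm} and the inequality $\frac n2\log q\leq\tau q+\frac n2\log\frac{n}{2e\tau}$. With $Y_0=\frac n2\log(2\pi en\Lambda)$, the result is
\begin{align}\label{initial}
\mc W(g_0,v,\tau)\geq-Y_0-\tau\int Uv^2\ dV_0
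\end{align}
for all $\tau>0$ and all $v\in\mc G$ with $\|v\|_{L^2}\leq1$. Conversely, we have the following fact, which is also used in \cite{Ye,Zh07}.

\begin{Prop}[{\cite[Sections 2.2 and 2.4]{Dav}}]\label{davies}
Let $g$ be complete with bounded curvature, and let $U$ be bounded with $R+U\geq0$. Suppose that $\mc W(g,v,\tau)+\tau\int Uv^2\,dV\geq-Y$ for all $\tau>0$ and all $v\in C_0^\infty(M)$ with $\|v\|_{L^2}=1$. Then \eqref{adm} holds with $\Lambda$ replaced by a constant $C(n,Y)$.
\end{Prop}

Finally, suppose that $\|v\|^2_{L^{2^*}}\leq C\int|\nabla v|^2+r^{-2}v^2\,dV$ for all $v$ supported in $B(x,r)$. It is standard that then $\Vol B(x,r)\geq\kappa(n,C)r^n$; see \cite[Lemma 2.2]{Heb}. In particular, a noncompact admissible manifold has infinite volume, and the volume stays infinite along the flow.

\section{Evolution of the scalar curvature}\label{scalar}

From now on $(M^n,g_0)$ is $\Lambda$-admissible with potential $U$. We write $h=R_-^{n/4}$, so that $I(t)=\int h^2\,dV_t$.

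\subsection{Monotonicity of the critical integral}

The following is the Ricci flow version of the computation in \cite[Section 4.1]{CW}. For closed manifolds with $R\leq0$, the behavior of this integral along the Ricci flow was studied by Leung \cite{Leu}.

\begin{Lem}\label{mono}
For $0\leq s<t<T_0$,
\begin{align}\notag
I(t)+\int_s^t\int|\nabla h|^2\ dV_{t'}\ dt'\leq I(s)\leq\Lambda^{\frac n2}.
\end{align}
\end{Lem}
\begin{proof}
By \eqref{growth} and \eqref{subsol}, $I$ is locally bounded. Let $p=\frac n2$ and $a=-R$, so that $\Box a\leq-a^2/p$. For $\sigma>0$ let $\Phi(a)=(a_++\sigma)^p-\sigma^p-p\sigma^{p-1}a_+$, a convex function with locally Lipschitz derivative. For $\chi\in C_0^\infty(M)$, \eqref{evol} gives
\begin{align}\notag
\frac{d}{dt}\int\chi^2\Phi\ dV_t\leq\int-\chi^2\Phi''|\nabla a|^2+2|\chi||\nabla\chi|\Phi'|\nabla a|+\chi^2\Big(a\Phi-\frac{a^2}{p}\Phi'\Big)\ dV_t.
\end{align}
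Since $p\geq\frac32$, on $\{a>0\}$ we have $(\Phi')^2/\Phi''\leq3(a+\sigma)^p$ and $\frac34\Phi''|\nabla a|^2\geq|\nabla(a+\sigma)^{p/2}|^2$. The first two terms of the integrand therefore sum to at most
\begin{align}\notag
-\chi^2|\nabla(a_++\sigma)^{\frac p2}|^2+12|\nabla\chi|^2(a_++\sigma)^p.
\end{align}
As $\sigma\rightarrow0$, the last term tends uniformly to $\chi^2(a_+^{p+1}-a_+^{p+1})=0$. Integrate in time, let $\sigma\rightarrow0$, and then let $\chi\uparrow1$ with $\sup|\nabla\chi|\rightarrow0$.
\end{proof}

As a first consequence, a set of very small volume can grow only to volume $O(t^{n/2})$ by time $t$.

\begin{Cor}\label{volume}
If $0\leq b\leq1$ is integrable and $0\leq s<t<T_0$, then
\begin{align}\notag
\Big(\int P_{s,t}b\ dV_t\Big)^{\frac2n}\leq\Big(\int b\ dV_s\Big)^{\frac2n}+\Lambda(t-s).
\end{align}
\end{Cor}
\begin{proof}
The function $\xi=P_{s,t}b$ takes values in $[0,1]$, so
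\begin{align}\notag
\frac{d}{dt}\int\xi\ dV_t=-\int R\xi\ dV_t\leq\|R_-\|_{L^{n/2}}\|\xi\|_{L^{n/(n-2)}}\leq\Lambda\Big(\int\xi\ dV_t\Big)^{1-\frac2n}.
\end{align}
Now integrate in time.
\end{proof}

\subsection{Scales with small dissipation}

If $I$ is almost constant on a time interval, then $h$ has small Dirichlet energy there. No Sobolev inequality is available yet to convert this into smallness of $h$. The next lemma uses \eqref{poincare} and the intermediate value theorem instead. Suppose that $T_0>1$, fix $\eta\in(0,\frac12]$, and set
\begin{align}\notag
G(x)=\int_{\eta^2}^{1/2}P_{t,1}\big(h^2(\cdot,t)\big)(x)\ dt.
\end{align}
By \eqref{growth} and \eqref{subsol},
\begin{align}\label{Gfacts}
\int G\ dV_1\leq\eta^{-n}\Lambda^{\frac n2}\quad\text{and}\quad R_-^{\frac n2}(x,1)\leq4G(x).
\end{align}

\begin{Lem}\label{constancy}
Suppose that $I(\eta^2)-I(1)\leq\beta$, where $0<\beta\leq1$. Let $\Omega\subset M$ be a connected set such that $K(x,1;\cdot,\frac12)\leq B$ for every $x\in\Omega$. Then for all $x,x_0\in\Omega$,
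\begin{align}\notag
G(x)\leq G(x_0)+C(n,\Lambda,B,\eta)\beta^{\frac13}.
\end{align}
\end{Lem}
\begin{proof}
Fix $t\in[\eta^2,\frac12]$ for which $e(t)=\int|\nabla h|^2\,dV_t$ is finite. By \eqref{growth}, $K(x,1;\cdot,t)\leq B':=B\eta^{-n}$ for $x\in\Omega$. Let $F=P_{t,1}h(\cdot,t)$ and $\sigma^2=4B'(e(t)+\beta)$. Then \eqref{poincare} gives
\begin{align}\label{variance}
P_{t,1}(h^2)-F^2\leq\tfrac12\sigma^2\quad\text{on }\Omega.
\end{align}
By Chebyshev's inequality, for $x\in\Omega$ at least half of the mass of $K(x,1;\cdot,t)\,dV_t$ lies in $\{|h-F(x)|\leq\sigma\}$. Hence
\begin{align}\label{levels}
\Vol_{g(t)}\{|h-a|\leq\sigma\}\geq\frac{1}{2B'}\quad\text{for every }a\in F(\Omega).
\end{align}
Since $F$ is continuous, $F(\Omega)$ is an interval. Let $a_0=\max\{F(x_0),2\sigma\}$. If $F(x)>a_0$, we multiply \eqref{levels} by $a^2$ and integrate over $[a_0,F(x)]$. The conditions $a\geq2\sigma$ and $|h-a|\leq\sigma$ imply $a\leq2h$, so Fubini's theorem yields
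\begin{align}\notag
\frac{F(x)^3-a_0^3}{6B'}\leq\int2\sigma\cdot4h^2\ dV_t\leq8\sigma\Lambda^{\frac n2}.
\end{align}
Thus $F(x)^2\leq F(x_0)^2+4\sigma^2+C\sigma^{2/3}$, and this is also true if $F(x)\leq a_0$. Using \eqref{variance} at $x$ and Jensen's inequality at $x_0$, we obtain
\begin{align}\notag
P_{t,1}(h^2)(x)\leq P_{t,1}(h^2)(x_0)+5\sigma^2+C\sigma^{\frac23}.
\end{align}
Lemma \ref{mono} gives $\int_{\eta^2}^{1/2}\sigma^2\,dt\leq8B'\beta$. Integrating in $t$ and applying H\"older's inequality finishes the proof.
\end{proof}

\section{Bounds on the entropy and noncollapsing}\label{bounds}

\subsection{Truncating the potential}

Proposition \ref{monotone} carries \eqref{initial} to time $s$ with potential $P_{0,s}U$, which may be far larger than $1/s$. We will replace it by a potential of size $O(1/s)$, at the price of a term involving the supremum of the test function. Localizing the entropy by a cutoff goes back to \cite[Section 10]{Per} and \cite{Wang}. We use the following form of it.

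\begin{Lem}\label{cut}
Let $s>0$ and $B\geq1$, and let $g$ be a metric with $R\geq-\frac{n}{2s}$. Let $v\in\mc G$ satisfy $v^2\leq Bs^{-n/2}$, and let $\omega:M\rightarrow[0,\frac\pi2]$ be Lipschitz with $|\nabla\omega|^2\leq a/s$. Then
\begin{align}\notag
\mc W(g,v,\tau)\geq\mc W(g,v\cos\omega,\tau)-\Big[(4a+9n)\Big(1+\frac\tau s\Big)+\log B\Big]\int_{\{\omega>0\}}v^2\ dV.
\end{align}
\end{Lem}
\begin{proof}
We have $|\nabla(v\cos\omega)|^2\leq|\nabla v|^2+v^2|\nabla\omega|^2$. So $\mc W(g,v,\tau)-\mc W(g,v\cos\omega,\tau)$ is at least the integral of $v^2$ against
\begin{align}\notag
-4\tau|\nabla\omega|^2+\cos^2\omega\log\cos^2\omega+\sin^2\omega\Big(\tau R-n-\log v^2-\frac n2\log4\pi\tau\Big).
\end{align}
This expression vanishes almost everywhere on $\{\omega=0\}$. Elsewhere we use $\cos^2\omega\log\cos^2\omega\geq-1$ and $\log v^2+\frac n2\log4\pi\tau\leq\log B+2\pi n\tau/s$.
\end{proof}

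Write $U^{(s)}=U\one_{\{U\leq1/s\}}$ for the part of the potential which is already of size $1/s$.

\begin{Prop}\label{trunc}
There exist $H=H(n)$ and $C=C(n,\Lambda)$ such that for each $s\in(0,T_0)$ there is a function $\Theta_s:M\rightarrow[0,H]$ with
\begin{align}\notag
\int\Theta_s\ dV_s\leq Cs^{\frac n2}
\end{align}
and with the following property. If $\tau>0$, $B\geq1$, and $v\in\mc G$ satisfies $\int v^2\,dV_s\leq1$ and $v^2\leq Bs^{-n/2}$, then
\begin{align}\label{truncineq}
\mc W(g(s),v,\tau)\geq-Y_0-\int\Big[(\tau+s)P_{0,s}U^{(s)}+\Big(1+\frac\tau s+\log B\Big)\Theta_s\Big]v^2\ dV_s.
\end{align}
\end{Prop}
\begin{proof}
Fix $A=A(n)\geq2$ so large that $H=A^{1/4}$ and $a=20\log(A(H+1))$ satisfy
\begin{align}\label{choice}
4a+9n\leq H-2\quad\text{and}\quad2^{\frac n2}HA^{1-\frac n2}\leq\tfrac12.
\end{align}
The second condition can be met because $n\geq3$.

If $s\sup U\leq1$, then $U^{(s)}=U$, and \eqref{truncineq} holds with $\Theta_s=0$ by Proposition \ref{monotone} and \eqref{initial}. We proceed by induction, passing from $s'=s/A$ to $s$. Let $E=\{U>1/s\}$, so that $\Vol_{g_0}E\leq(\Lambda s)^{n/2}$, and define
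\begin{align}\notag
\xi=P_{s',s}\big(\Theta_{s'}+P_{0,s'}\one_E\big),\qquad\Theta_s=H\min\{A\xi,1\}.
\end{align}

Corollary \ref{volume}, applied to $\Theta_{s'}/H$ and to $\one_E$, gives
\begin{align}\notag
\int\xi\ dV_s\leq2^{\frac n2}\int\Theta_{s'}\ dV_{s'}+(H+1)(2\Lambda s)^{\frac n2}.
\end{align}
Since $\Theta_s\leq HA\xi$, it follows from \eqref{choice} that
\begin{align}\notag
s^{-\frac n2}\int\Theta_s\ dV_s\leq\frac12(s')^{-\frac n2}\int\Theta_{s'}\ dV_{s'}+HA(H+1)(2\Lambda)^{\frac n2}.
\end{align}
So the integral bound is preserved if $C$ is twice the last term.

Now let $v$ be as in the statement. By \eqref{growth}, $P^*_{s',s}v^2\leq B(s')^{-n/2}$. We may therefore apply Proposition \ref{monotone}, followed by \eqref{truncineq} at time $s'$ with $\tau+s-s'$ in place of $\tau$. Since $U^{(s')}\leq U^{(s)}+\one_E/s'$ and $(\tau+s)/s'=A(1+\tau/s)$, this gives
\begin{align}\label{before}
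\mc W(g(s),v,\tau)\geq-Y_0-\int\Big[(\tau+s)P_{0,s}U^{(s)}+\Big(1+\frac\tau s+\log B\Big)A\xi\Big]v^2\ dV_s.
\end{align}
Let $\omega=\frac\pi2\min\{(A\xi-1)_+,1\}$. On $\{1\leq A\xi\leq2\}$, the estimate \eqref{gradient} and $s-s'\geq s/2$ give
\begin{align}\notag
|\nabla\omega|^2\leq\frac{\pi^2}{4}\cdot\frac{8}{s}\log(A(H+1))\leq\frac as,
\end{align}
and elsewhere $\nabla\omega=0$. Apply Lemma \ref{cut}, and then apply \eqref{before} to $v\cos\omega$. By \eqref{choice}, we obtain \eqref{truncineq} with $\Theta_s$ replaced by
\begin{align}\notag
A\xi\cos^2\omega+(H-2)\one_{\{A\xi>1\}}.
\end{align}
This function is at most $\Theta_s$, because $\cos\omega=0$ where $A\xi\geq2$.
\end{proof}

\subsection{The heat kernel bound}

\begin{proof}[Proof of Proposition \ref{good}]
By scaling we may assume $T=1$. The constants $B_0$ and $C_1$ below depend only on $n$ and $\Lambda$. They will determine $\eta$, and then we will choose $\beta_0\leq\eta^n$.

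Put $s=\eta^2$ and $E=\{1<U\leq\eta^{-2}\}$, and define
\begin{align}\notag
b=\Theta_s+P_{0,s}\one_E,\qquad\theta=P_{s,1}b.
\end{align}
Since $\Vol_{g_0}E\leq\delta(1)\leq\eta^n$, Proposition \ref{trunc} and Corollary \ref{volume} give
\begin{align}\label{bsmall}
0\leq b\leq H+1,\qquad\int b\ dV_s\leq C_1\eta^n.
\end{align}

\underline{\bf Claim 1:} If $\theta(x)\leq\eta^2$, then $K(x,1;\cdot,\frac12)\leq B_0$.

Let $u_t=K(x,1;\cdot,t)$, $\mc N=\mc N(x,1)$, and $B=C_ne^{-\mc N}\geq1$. Proposition \ref{bamler} gives $u_{1/2}\leq B$, so $u_s\leq Bs^{-n/2}$ by \eqref{growth}. Note that $U^{(s)}\leq1+\eta^{-2}\one_E$. Propositions \ref{bamler}, \ref{monotone}, and \ref{trunc} therefore give
\begin{align}\notag
\mc N\geq\mc W(g(s),\sqrt{u_s},1-s)\geq-Y_0-1-\big(\eta^{-2}+\log C_n-\mc N\big)\theta(x).
\end{align}
As $\theta(x)\leq\eta^2\leq\frac14$, we conclude that $\mc N\geq-\frac43(Y_0+2+\log C_n)$. This bounds $B$ and proves the claim.

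\underline{\bf Claim 2:} If $K(x,1;\cdot,\frac12)\leq B_0$, then $\theta(x)\leq B_0C_1\eta^n+(H+1)G(x)^{2/n}$.

Let $w_t$ be the bounded solution of $-\partial_tw=\Delta w-R_+w$ on $[s,\frac12]$ with $w_{1/2}=u_{1/2}$. By the maximum principle, $0\leq w\leq\min\{u,B_0\}$. Moreover $\frac{d}{dt}\int w\,dV_t=\int R_-w\,dV_t$, while $\int u\,dV_t=1$. Hence by H\"older's inequality,
\begin{align}\notag
\int(u_s-w_s)\ dV_s\leq\int_s^{1/2}\int R_-u_t\ dV_t\ dt\leq G(x)^{\frac2n}.
\end{align}
Since $\theta(x)=\int bw_s\,dV_s+\int b(u_s-w_s)\,dV_s$, the claim follows from \eqref{bsmall}.

Because $n\geq3$, we can now fix $\eta\in(0,\frac12]$ with $B_0C_1\eta^n\leq\eta^2/4$. By \eqref{growth}, \eqref{Gfacts}, and \eqref{bsmall}, $\int(\theta+G)\,dV_1\leq C$. The volume hypothesis then provides a point $x_0$ with $\theta(x_0)+G(x_0)\leq2C\beta$. For $\beta_0$ small, $x_0$ lies in the open set $\{\theta<\eta^2\}$. Let $\Omega$ be the component of this set which contains $x_0$.

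By Claim 1, Lemma \ref{constancy} applies to $\Omega$, and it gives $G\leq C\beta^{1/3}$ there. After decreasing $\beta_0$, Claim 2 shows that $\theta\leq\eta^2/2$ on $\Omega$. As $\theta$ is continuous, $\Omega$ is closed as well as open, so $\Omega=M$. The two conclusions now follow from Claim 1 and \eqref{Gfacts}.
\end{proof}

From here on, $\eta$ and $\beta_0$ are the constants of Proposition \ref{good}. By \eqref{pigeon} there is $c=c(n,\Lambda)>0$ such that for every $t\in(0,T_0)$,
\begin{align}\label{goodtime}
\text{there exists }T\in[ct,t]\text{ with }\delta(T)\leq\beta_0.
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\Lambda'\geq\beta_0^{-1}$ and choose $T$ by \eqref{goodtime}. If $M$ is closed, then $t^{-n/2}\Vol(M,g(t))$ is nonincreasing by \eqref{evol}. Otherwise the volume is infinite. In both cases Proposition \ref{good} applies at time $T$ with $\beta=\beta_0$.

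Let $s=\eta^2T$, and let $v\in\mc G$ satisfy $\int v^2\,dV_t=1$. Since $P^*_{T,t}v^2$ has mass one, the heat kernel bound gives $P^*_{T/2,t}v^2\leq CT^{-n/2}$. Hence $P^*_{s,t}v^2\leq Cs^{-n/2}$ by \eqref{growth}. Propositions \ref{monotone} and \ref{trunc} then yield, for every $\tau>0$,
\begin{align}\notag
\mc W(g(t),v,\tau)\geq-C-(\tau+t)\int U_tv^2\ dV_t,
\end{align}
where we may take
\begin{align}\notag
U_t=P_{0,t}U^{(s)}+s^{-1}P_{s,t}\Theta_s+R_-(\cdot,t).
\end{align}
As $s\geq c\eta^2t$, we have $U_t\leq C/t$. Thus $\mc W(g(t),v,\tau)+\tau\int U_tv^2\,dV_t\geq-C$, and Proposition \ref{davies} gives \eqref{adm} for $g(t)$ and $U_t$.

It remains to bound $\|U_t\|_{L^{n/2}}$. For the first summand, Jensen's inequality and Corollary \ref{volume} with $b=(sU^{(s)})^{n/2}$ give
\begin{align}\notag
\|P_{0,t}U^{(s)}\|_{L^{n/2}}\leq\Lambda(1+t/s)\leq C.
\end{align}
For the second, $P_{s,t}\Theta_s$ is at most $H$ and has integral at most $Cs^{n/2}$ by \eqref{growth}. The third is controlled by Lemma \ref{mono}. This proves the admissibility of $g(t)$. The volume bound follows as at the end of Section \ref{prelim}, since $R+U_t\leq Cr^{-2}$ on the ball.
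\end{proof}

\section{Long-time behavior}\label{longtime}

In this section $M$ is noncompact, so the volume hypothesis of Proposition \ref{good} always holds.

\begin{proof}[Proof of Proposition \ref{almost}]
By Proposition \ref{good} there is $\beta=\beta(n,\Lambda,\epsilon)$ such that $\|R_-(\cdot,T)\|_{L^\infty}\leq\epsilon/T$ whenever $\delta(T)\leq\beta$. Integrating \eqref{pigeon} against $dt/t$ over $[\eta^2t_1,t_1]$ and letting $t_1\rightarrow T_0$, we find
\begin{align}\notag
\int_0^{T_0}\delta(T)\ \frac{dT}{T}\leq2\Lambda^{\frac n2}\log\eta^{-2}.
\end{align}
So the set $\{\delta>\beta\}$ has bounded measure with respect to $dT/T$. On this set we use $R_-\leq\frac{n}{2T}$, and the first assertion follows.

If $t\geq2s/c$, choose $T$ by \eqref{goodtime}, so that $s\leq T/2$. Proposition \ref{good} and the semigroup property give $K(x,t;\cdot,T/2)\leq Ct^{-n/2}$. The second assertion now follows from the first and \eqref{growth}.
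\end{proof}

\subsection{Finite-time singularities}

\begin{proof}[Proof of Theorem \ref{sing}]
By scaling we may assume $\ell=1$. Let $\hat M\rightarrow M$ be the connected cover associated with the image of $\pi_1(\Omega)$, equipped with the lifted flow. Then $\Omega$ lifts to an isometric copy $\hat\Omega$ with compact boundary. Under either hypothesis $\hat M\setminus\hat\Omega$ is unbounded. Indeed, it contains the preimage of $M\setminus\Omega$, and if the cover is nontrivial it also contains a second preimage of each point of $\Omega$.

Let $b=\min\{d_{g_0}(\cdot,\partial\hat\Omega),1\}$ on $\hat\Omega$, and let $b=0$ elsewhere. Let $\hat F=\{0<b<1\}$. Its image $F\subset M$ satisfies $\Vol_{g_0}F\leq\Lambda$, so $\int P_{0,1}\one_F\,dV_1\leq C$ by Corollary \ref{volume}. Denote the heat flow on $\hat M$ by $\hat P$. By the maximum principle, $\hat P_{0,t}\one_{\hat F}$ is at most the lift of $P_{0,t}\one_F$. Proposition \ref{almost} with $\epsilon=\frac14$ and $s=1$ therefore gives
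\begin{align}\notag
\hat P_{0,t}\one_{\hat F}\leq Ct^{\frac14-\frac n2}\quad\text{for }C\leq t<T_0,
\end{align}
where $C=C(n,\Lambda)$.

Let $m=\hat P_{0,t}b$. We have $b\leq b^2+\one_{\hat F}$, and $|\nabla b|^2\leq\one_{\hat F}$ almost everywhere. So \eqref{poincare} on $\hat M$ implies
\begin{align}\notag
m(1-m)\leq(1+2t)\hat P_{0,t}\one_{\hat F}\leq Ct^{-\frac14}.
\end{align}
For fixed $t$, the function $m$ tends to $1$ at infinity in $\hat\Omega$, and to $0$ at infinity in $\hat M\setminus\hat\Omega$. Hence $m=\frac12$ somewhere, and it follows that $t\leq C(n,\Lambda)$.
\end{proof}

\subsection{Decay of $R_-$ and recovery of the entropy}

\begin{proof}[Proof of Theorem \ref{immortal}]
In this proof $C$ may depend on $g_0$.

\underline{\bf Step 1:} Pointwise decay.

Since $I$ is monotone and $U\in L^{n/2}$, we have $\delta(T)\rightarrow0$ as $T\rightarrow\infty$. Hence $t\|R_-\|_{L^\infty}\rightarrow0$ by Proposition \ref{good}. For fixed $s\geq0$ and $\epsilon>0$, Proposition \ref{almost} and \eqref{growth} give for large $t$
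\begin{align}\label{kernel}
e^{\rho(s,t)}\leq Ct^\epsilon,\qquad K(x,t;y,s)\leq Ct^{\epsilon-\frac n2}.
\end{align}
Suppose that initially $R_-\in L^p$ with $1\leq p<\frac n2$. Then $R_-^p\leq Ct^{\epsilon-n/2}$ by \eqref{subsol}. Taking $\epsilon<\frac n2-p$, we see that $\|R_-\|_{L^\infty}$ is integrable in time. By Proposition \ref{good} and \eqref{growth}, \eqref{kernel} then holds with $\epsilon=0$, and so $R_-\leq Ct^{-\frac{n}{2p}}$.

In general, we take $\epsilon=\frac14$ in \eqref{kernel} and interpolate between $L^1$ and $L^\infty$ to obtain
\begin{align}\label{L1decay}
t\|P_{s,t}b\|_{L^\infty}+\|P_{s,t}b\|_{L^{n/2}}\xrightarrow{t\rightarrow\infty}0\quad\text{for every }b\in L^1.
\end{align}

\underline{\bf Step 2:} A Sobolev inequality with potential $R_+$.

Let $Z$ be any compact set so large that $\|U\|_{L^{n/2}(M\setminus Z)}\leq\frac{1}{2\Lambda}$. For functions supported outside $Z$, the term $Uv^2$ in \eqref{adm} can be absorbed. The proof of \eqref{initial} then shows that
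\begin{align}\notag
Y:=-\nu(M\setminus Z,g_0)\leq Y_0+n.
\end{align}
In particular $\nu_\infty(g_0)>-\infty$. Choose $\omega\in C_0^\infty(M)$ with values in $[0,\frac\pi2]$ which equals $\frac\pi2$ near $Z$, and let $F$ be its support. Lemma \ref{cut}, with $B=1$ and a small fixed $s$, gives
\begin{align}\notag
\mc W(g_0,v,\tau)\geq-Y-C(1+\tau)\int_Fv^2\ dV_0
\end{align}
for all $v\in\mc G$ with $\int v^2\,dV_0=1$ and $v\leq1$.

If $t$ is large, \eqref{kernel} shows that $P^*_{0,t}v^2\leq1$ whenever $\int v^2\,dV_t=1$. Put $\tilde U_t=CP_{0,t}\one_F$. Proposition \ref{monotone} and \eqref{L1decay} give
\begin{align}\label{almostLS}
\mc W(g(t),v,\tau)+\tau\int\tilde U_tv^2\ dV_t\geq-Y-o(1),\qquad\|\tilde U_t\|_{L^{n/2}}=o(1),
\end{align}
as $t\rightarrow\infty$, uniformly in $\tau$ and in $v$ of unit norm. We apply Proposition \ref{davies} with the potential $R_-+\tilde U_t$, and absorb $\tilde U_t$ by H\"older's inequality. This yields $t_1$ and $D_1=D_1(n,\Lambda)$ such that
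\begin{align}\label{sobplus}
\|v\|_{L^{2^*}}^2\leq D_1\int4|\nabla v|^2+R_+v^2\ dV_t\quad\text{for }t\geq t_1.
\end{align}

\underline{\bf Step 3:} Decay of the critical norm.

Since $R_+h=0$, applying \eqref{sobplus} to $h$ and using Lemma \ref{mono} gives the analogue of \cite[Lemma 4.3]{CW}:
\begin{align}\label{serrin}
\int_{t_1}^\infty\|h\|_{L^{2^*}}^2\ dt<\infty.
\end{align}
Let $0\leq b\in C_0^\infty(M)$ and $z=(P_{t_1,t}b)^{n/4}$. By \eqref{sobplus} and the inequalities of H\"older and Young,
\begin{align}\notag
\frac{d}{dt}\int z^2\ dV_t&=-\int\frac{4(n-2)}{n}|\nabla z|^2+Rz^2\ dV_t
\\
&\leq-\frac{1}{3D_1}\|z\|_{L^{2^*}}^2+\|h\|_{L^{2^*}}^{\frac4n}\|z\|_{L^2}^{\frac4n}\|z\|_{L^{2^*}}^{\frac{2(n-2)}{n}}\leq C\|h\|_{L^{2^*}}^2\|z\|_{L^2}^2.\notag
\end{align}
By \eqref{serrin} and Gronwall's inequality, the operators $P_{t_1,t}$ are uniformly bounded on $L^{n/2}$. Then \eqref{L1decay} and density show that $\|P_{t_1,t}b\|_{L^{n/2}}\rightarrow0$ for every $b\in L^{n/2}$. Taking $b=R_-(\cdot,t_1)$ and using \eqref{subsol}, we conclude that $\|R_-\|_{L^{n/2}}\rightarrow0$. This completes the proof of (1).

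\underline{\bf Step 4:} Proof of (2).

For large $t$ we can now absorb $R_-$ in \eqref{sobplus}, which gives \eqref{finalsob} with $D=2D_1$. The bound on the Yamabe constant follows because $\frac{4(n-1)}{n-2}>4$. Write $Q(v)=\int4|\nabla v|^2+Rv^2\,dV_t$ and $\lambda=D\|\tilde U_t\|_{L^{n/2}}$, so that $\int\tilde U_tv^2\,dV_t\leq\lambda Q(v)$. For $v$ of unit norm, \eqref{almostLS} gives
\begin{align}\notag
\mc W(g(t),v,(1+\lambda)\tau)&=\mc W(g(t),v,\tau)+\lambda\tau Q(v)-\frac n2\log(1+\lambda)
\\
&\geq-Y-o(1).\notag
\end{align}
Hence $\liminf_{t\rightarrow\infty}\nu(M,g(t))\geq\nu(M\setminus Z,g_0)$. It remains to let $Z$ exhaust $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
We have $R_-=O(r^{-2-\gamma})$, so $R_-\in L^p$ for every $p\geq1$ with $p>\frac{n}{2+\gamma}$. The Euclidean-type Sobolev inequality holds on the cone, and hence on $M$ outside a compact set. By a partition of unity, $g_0$ is admissible. We now apply Theorem \ref{main}, Theorem \ref{sing} with $\Omega$ a component of $[2,\infty)\times\Sigma$, and Theorem \ref{immortal} with $\frac{n}{2p}=1+\alpha$.
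\end{proof}

\appendix

\section{Sharpness of the exponent}\label{example}

Let $g_{\mb T}$ be a flat metric on $\mb T^{n-1}$, and consider $g_0=dx^2+(1+x^2)g_{\mb T}$ on $\mb R\times\mb T^{n-1}$. This metric has two asymptotically conical ends, and $|R|\leq C(1+x^2)^{-1}$. Thus \eqref{adm} holds with a potential $U=C(1+x^2)^{-1}\geq R_-$. This potential lies in weak $L^{n/2}$, and in $L^p$ for every $p>\frac n2$. We check that nevertheless $T_0=\infty$.

By uniqueness, the flow keeps the form $ds^2+e^{2\varphi}g_{\mb T}$, where $s$ denotes arclength. The eigenvalues of its curvature operator are $-\varphi_s^2$ and $-\varphi_{ss}-\varphi_s^2$. The Ricci flow equation gives $\Box\varphi=0$. Hence $\Box|\nabla\varphi|^2\leq0$, and $|\varphi_s|\leq1$ by the maximum principle.

Let $Q(t)=\sup_{M\times[0,t]}|\mathrm{Rm}|$. If $Q(t)\geq1+1/t$, Shi's derivative estimate \cite{Shi} gives $|\varphi_{sss}|\leq CQ(t)^{3/2}$ at time $t$. Interpolating with the bound on $\varphi_s$, we get $|\varphi_{ss}|\leq CQ(t)^{3/4}$, and so $|\mathrm{Rm}|(\cdot,t)\leq CQ(t)^{3/4}$. It follows that $Q$ is bounded on finite time intervals, and therefore $T_0=\infty$.

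\end{document}
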